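\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1.1in]{geometry}

\def\R{\mathbb{R}}
\def\pa{\partial}
\def\ep{\epsilon}
\def\om{\omega}
\def\Om{\Omega}
\def\les{\lesssim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{Global solutions of cubic hyperbolic systems with anisotropic characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that small solutions of a quasilinear symmetric hyperbolic system with cubic nonlinearity in $\R\times\R^3$ are global and scatter, under two conditions on the curvature of the characteristic variety. These conditions allow nonconvex sheets and multiple characteristics of any order, and they hold for generic systems of four or more equations and for generic anisotropic elastic media.
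\end{abstract}

\section{Introduction}
We consider the quasilinear symmetric hyperbolic system
\begin{equation}
\label{eq}
\begin{cases}
A^0(u)\pa_tu+\sum_{i=1}^3A^i(u)\pa_iu=G(u),\\
u(0,x)=u_0(x)
\end{cases}
\end{equation}
for $u:\R\times\R^3\to\R^m$. The coefficients are smooth near $u=0$, the matrices $A^\alpha(u)$ are real and symmetric, and the nonlinearity is cubic:
\begin{equation}
\label{cubic}
A^0(u)=I+O(|u|^2),\quad A^i(u)=A_i+O(|u|^2),\quad G(u)=O(|u|^3).
\end{equation}
The question is for which constant matrices $A_1$, $A_2$, $A_3$ all small, smooth and localized data give global solutions.

\bigskip

For the wave equation in three space dimensions, cubic nonlinearities in the derivatives of the unknown always admit global small solutions. This follows from the $L^p$--$L^{p'}$ theory of Klainerman--Ponce \cite{KP} and Shatah \cite{Sh}, and also from the vector field method of Klainerman \cite{K}. A general system has no rotational or Lorentz symmetry. The $L^p$--$L^{p'}$ theory still applies, but for cubic terms it needs linear waves to decay like $t^{-\sigma}$ with $\sigma>\frac34$. Anisotropic systems often miss this rate. At a cusp of the Gauss map of the slowness surface the rate is $t^{-3/4}$, and a plane tangent to the surface along a curve lowers it to $t^{-1/2}$. Moreover the sheets of the surface meet, and there the phases and the spectral projections are singular.

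\bigskip

These difficulties have mostly been studied one model at a time. Liess proved the decay rate $t^{-1/2}$ for crystal optics \cite{L2}, and used it to obtain global solutions for nonlinearities of higher order \cite{L1}. For other work on anisotropic Maxwell equations see \cite{LZ}, \cite{MS}, \cite{SS}. Decay of elastic waves was proved by Stoth \cite{St} for hexagonal media and by Liess \cite{L3} for nearly isotropic cubic crystals. Sugimoto \cite{Su} treated linear equations with simple nonconvex characteristics. More recently Anderson \cite{An}, in two space dimensions, and Klainerman--Wang \cite{KW}, in three, proved global existence for cubic semilinear systems of wave equations with different light cones. In those systems every sheet is an ellipse or an ellipsoid.

\bigskip

Here we give a criterion which is stated for an arbitrary system \eqref{eq}. It involves only the curvature of the regular part of the characteristic variety. Neither the caustics nor the multiple characteristics have to be classified in order to apply it.

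\bigskip

We need some notation. Put $A(\xi)=\sum\xi_iA_i$ and let $S(t)=e^{-itA(D)}$ be the linear flow. Remove from $\det(\lambda-A(\xi))$ all factors $\lambda$, and keep one copy of each remaining irreducible factor. This gives a polynomial $P(\lambda,\xi)$, monic in $\lambda$. Let $\mathcal U$ be the set of $\xi$ for which its roots $\lambda_1(\xi)<\dots<\lambda_n(\xi)$ are distinct and nonzero. The complement of $\mathcal U$ is a proper algebraic cone. On $\mathcal U$ we have
\[
A(\xi)=\sum_{j=1}^n\lambda_j(\xi)\Pi_j(\xi),\qquad \Pi_0=I-\sum_{j=1}^n\Pi_j,
\]
where the $\Pi_j$ are the spectral projections. For $\om\in\mathcal U\cap\mathbb S^2$ let
\[
H_j(\om)=\nabla^2\lambda_j(\om)\big|_{\om^\perp},\qquad \kappa_j(\om)=\det H_j(\om).
\]
Up to nonzero factors, these are the second fundamental form and the Gaussian curvature of the slowness surface $\{|\lambda_j|=1\}$. Our assumptions are that for $1\le j\le n$
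\begin{align}
\label{A}
&\inf_{\mathcal U\cap\mathbb S^2}|H_j|>0,\\
\label{B}
&\int_{\mathbb S^2}|\kappa_j|^{-s}d\om<\infty\quad\text{for some } s>\tfrac12.
\end{align}
We write \eqref{eq} as $\pa_tu+\sum A_i\pa_iu=\mathcal N(u)$. If $\det A(\xi)\equiv0$, the linear system has stationary modes, and we require that the nonlinearity does not excite them:
\begin{equation}
\label{C}
\Pi_0(D)\mathcal N(u)=0\quad\text{for all small } u\in H^3.
\end{equation}
Otherwise $\Pi_0=0$ and \eqref{C} is empty.

\begin{thm}
\label{main}
Assume \eqref{cubic}--\eqref{C}. There are an exponent $r\in(1,\frac43)$ and an integer $N$, depending only on $A_1,A_2,A_3$, and constants $\ep_0,C>0$ with the following property. If
\[
\ep:=\|u_0\|_{H^N}+\|u_0\|_{W^{4,r}}\le\ep_0,\qquad \Pi_0(D)u_0=0,
\]
then \eqref{eq} has a unique solution $u\in C(\R;H^N)$, and
\[
\|u(t)\|_{W^{1,\infty}}\le C\ep(1+|t|)^{-\frac12},\qquad \|u(t)\|_{H^N}\le C\ep(1+|t|)^{C\ep^2}.
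\]
Moreover $S(-t)u(t)$ converges in $H^{N-1}$ as $t\to\pm\infty$.
\end{thm}

\begin{remark}
Condition \eqref{B} holds for every $s<1$ near a curve on which $\kappa_j$ has a simple zero, however degenerate the Gauss map is along this curve. We do not claim that \eqref{A} and \eqref{B} are necessary.
\end{remark}

One system covered by the Theorem is that of anisotropic elastic waves,
\begin{equation}
\label{elastic}
\pa_t^2U=\operatorname{div}W'(\nabla U),\qquad W(F)=\tfrac12c(F,F)+O(|F|^4),
\end{equation}
with $u=(\pa_tU,\nabla U)$. The stiffness tensor $c$ is a positive definite quadratic form in the symmetric part of $F$, so it ranges over an open cone in $\R^{21}$. The acoustic tensor $\Gamma(\xi)$ is the symmetric matrix given by $\langle\Gamma(\xi)e,e\rangle=c(e\otimes\xi,e\otimes\xi)$. Our second result shows that the criterion is widely satisfied. A property is called \emph{generic} if it holds on an open set of full measure.

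\begin{thm}
\label{examples}
Conditions \eqref{A} and \eqref{B} hold, and so Theorem \ref{main} applies, in the following cases:
\begin{enumerate}[(i)]
\item system \eqref{eq} with any $m\ge4$ and generic symmetric matrices $A_1,A_2,A_3$;
\item system \eqref{elastic} with a generic stiffness tensor;
\item system \eqref{elastic} in a transversely isotropic medium, if on each analytic branch of the meridian of the slowness surface the curvature has only simple zeros, and the normal at these zeros is not parallel to the axis;
\item system \eqref{elastic} in a nearly isotropic cubic crystal, that is, $\Gamma(\xi)=b|\xi|^2I+a\xi\xi^T+\nu\diag(\xi_i^2)$ with $a,b>0$ and $|\nu|$ small depending on $a,b$.
\end{enumerate}
\end{thm}

\begin{remark}
In \eqref{elastic} we assume that $W$ has no cubic part. The quadratic nonlinearities of frame indifferent elasticity are not treated here.
\end{remark}

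The proof estimates the nonlinearity in $L^r$ with $r$ slightly larger than $1$, so we need $u$ to decay faster than $t^{-1/3}$ in $L^{3r}$. Waves decay slowly near caustics, but these regions are small. We show that under \eqref{B} the fundamental solution at unit frequency decays in $L^{2+2s}$ at the same rate as for the wave equation, up to logarithms. The condition $s>\frac12$ says that $2+2s>3$.

\bigskip

For convex surfaces, angular $L^q$ bounds of this kind go back to Randol \cite{Ra} and Svensson \cite{Sv}. To reach nonconvex and singular surfaces, we use the stationary set method of Basu--Guo--Zhang--Zorin-Kranich \cite{BGZZ}. It bounds the fundamental solution by the area of the part of the surface lying in a thin slab. The main new estimate is Proposition \ref{propav}, which controls this area, on average over the direction of the slab, by an integral of the Gaussian curvature. The energy estimate also needs the pointwise rate $t^{-1/2}$ with no loss at all. For this we show in Proposition \ref{propmax} that the largest slabs occur only near finitely many directions.

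\section{Preliminaries and semialgebraic sets}
We write $X\les Y$ if $X\le CY$ with $C$ depending only on the system. A set or a function is called \emph{tame} if it is semialgebraic, and the number and the degrees of the polynomials defining it are $O(1)$. Their coefficients are arbitrary. We use the following standard facts, see \cite{vdD}, \cite{vdDM}.
\begin{itemize}
\item Sets defined from tame sets by first order formulas of bounded length are tame. This includes projections, closures and graphs of derivatives. Taking the closure preserves dimension.
\item A tame subset of $\R$ is a union of $O(1)$ intervals and points. A bounded tame subset of $\R^2$ is, up to a null set, a disjoint union of $O(1)$ cells $\{\eta_1\in I,\ \gamma_-(\eta_1)<\eta_2<\gamma_+(\eta_1)\}$ contained in it, with $\gamma_\pm$ tame and $C^2$.
\item A countable semialgebraic set is finite. A monotone semialgebraic function of $\vartheta\in(0,1]$ is $O(\vartheta^{-k})$ for some $k$.
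\end{itemize}
We also need the theorem of Comte--Lion--Rolin \cite{CLR}. For a semialgebraic family of sets, the parameters for which the volume is finite form a globally subanalytic set, and on this set the volume is a polynomial in globally subanalytic functions and their logarithms. In particular the volume is definable in the o-minimal structure $\R_{\mathrm{an},\exp}$. The uniform monotonicity theorem \cite{vdDM} then has the following consequence, which is the basis of \cite{BGZZ}.

\begin{lem}
\label{lemmon}
Let $f(\eta,y,p)$ be a bounded semialgebraic function of $\eta\in[-1,1]^2$, $y\in\R$, $p\in\R^k$. Then $y\mapsto\int f(\eta,y,p)d\eta$ is monotone on each interval of a finite partition of $\R$, and the number of intervals is bounded independently of $p$.
\end{lem}

The next lemma is elementary.

\begin{lem}
\label{lemsub}
(a) Let $X\subset\R$ be tame, $k\in\{1,2\}$, and let $f$ be $C^k$ near $X$ with $|f^{(k)}|\ge\mu$ on $X$. Then $|X\cap\{|f|\le\delta\}|\les(\delta/\mu)^{1/k}$.

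(b) Let $F$ be tame and $C^2$, with $|F|\le\Delta$, on an open rectangle with sides $L$ and $\ell$. On a subset of at least half of the area we have $|\pa_1^i\pa_2^jF|\les\Delta L^{-i}\ell^{-j}$ for $i+j\le2$.
\end{lem}
\begin{proof}
Part (a) is the usual sublevel estimate on each of the $O(1)$ intervals of $X$. For (b) rescale to $L=\ell=\Delta=1$. Applying (a) with $k=1$ on coordinate lines, we see that the sets $\{|\pa_jF|>B\}$ and $\{|\pa_jF|\le B,\ |\pa_i\pa_jF|>B^2\}$ have area $O(B^{-1})$. Take $B$ large.
\end{proof}

Finally we recall that the eigenvalues have analytic branches outside finitely many directions. More general results are in \cite{KuP}.

\begin{lem}
\label{lembranch}
There is a finite set $Z\subset\R^2$ such that near each point of $\R^2\setminus Z$ we have $P(\lambda,\eta,1)=\prod_i(\lambda-f_i(\eta))$ with real analytic $f_i$.
\end{lem}
\begin{proof}
The discriminant of $P(\cdot,\eta,1)$ is a nonzero polynomial in $\eta$. Let $Z$ be the set of real singular points of the reduced curve it defines. Near a point outside $Z$ there are analytic coordinates $(z,w)$ in which the discriminant is a unit times a power of $z$. By Puiseux's theorem with parameters, the roots are convergent series in $w$ and a root of $z$. For fixed real $w$ they are eigenvalues of a symmetric matrix depending analytically on $z$. By Rellich's theorem only integer powers of $z$ occur.
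\end{proof}

\section{The solution of the linear system}
In this section we prove decay estimates for $S(t)(I-\Pi_0(D))$. We may assume that $t\ge0$ and that $\frac12<s<1$ in \eqref{B}. We set
\[
q=2+2s\in(3,4).
\]

\subsection{Reduction to slabs}
Choose $\chi\in C_c^\infty((\frac12,2))$ with $\sum_{k\in\mathbb Z}\chi(2^{-k}\rho)=1$ for $\rho>0$, and let $S_k(t)$ be the multiplier
\[
\sum_{j=1}^ne^{-it\lambda_j(\xi)}\Pi_j(\xi)\chi\big(2^{-k}\max_i|\xi_i|\big).
\]
Split $\R^3$ into the six cones over the faces of the unit cube. They are treated in the same way, so consider $\xi=\rho(\eta,1)$ with $\rho>0$ and
\[
\eta\in\Om:=\{\eta\in(-1,1)^2:\ (\eta,1)\in\mathcal U\}.
\]
Fix $j$, put $\phi(\eta)=\lambda_j(\eta,1)$, and let $b(\eta)$ be an entry of $\Pi_j(\eta,1)$. These functions are semialgebraic and analytic on $\Om$. Both $b$ and $\nabla\phi$ are bounded, the latter because $\pa_i\lambda_j=\langle A_ie,e\rangle$ for a unit eigenvector $e$. Since $\nabla^2\lambda_j(\xi)\xi=0$, conditions \eqref{A} and \eqref{B} become
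\begin{equation}
\label{chart}
\inf_\Om|\nabla^2\phi|>0,\qquad \int_\Om|\kappa|^{-s}d\eta<\infty,\qquad \kappa:=\det\nabla^2\phi.
\end{equation}
The same is true with any bounded set in place of $(-1,1)^2$.

The entries of the kernel of $S_0(t)$ are finite sums of terms
\[
K(t,x)=\int_\Om\psi\big(x_3-tF_v(\eta)\big)b(\eta)d\eta,\qquad F_v=\phi-v\cdot\eta,\quad v=t^{-1}(x_1,x_2),
\]
where $\psi(z)=(2\pi)^{-3}\int e^{i\rho z}\chi(\rho)\rho^2d\rho$. We define
\[
M_\delta(v)=\sup_{y\in\R}\big|\{\eta\in\Om:\ |F_v(\eta)-y|\le\delta\}\big|.
\]
As $e^{i\rho}\ne1$ on the support of $\chi$, there is a Schwartz function $\Psi$ with $\Psi(z+1)-\Psi(z)=\psi(z)$. By Fubini's theorem
\[
K(t,x)=\int\Psi'(x_3-y)\Phi(y)dy,\qquad \Phi(y)=\int_{\{y\le tF_v\le y+1\}}b\,d\eta.
\]
We have $|\Phi|\les M_{1/t}(v)$. By Lemma \ref{lemmon} the total variation of $\Phi$ obeys the same bound. Hence $K=\Psi*d\Phi$ has norm $O(M_{1/t}(v))$ in every $L^p(dx_3)$, and
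\begin{equation}
\label{kernel}
\|K(t)\|_{L^p(\R^3)}^p\les_p t^2\int_{\R^2}M_{1/t}(v)^pdv.
\end{equation}
Let $R=1+4\sup|\nabla\phi|$. If $|v|\ge R$, then one partial derivative of $F_v$ has size at least $|v|/4$ on all of $\Om$. Lemma \ref{lemsub}(a) gives
\begin{equation}
\label{largev}
M_\delta(v)\les\delta|v|^{-1},\qquad |v|\ge R.
\end{equation}
In the next two subsections we always take $|v|\le R$.

\subsection{The integrated estimate}
\begin{prop}
\label{propav}
For $0<\delta\le\frac12$ and $\Lambda=\log(1/\delta)$ we have
\[
\int_{|v|\le R}M_\delta(v)^qdv\les\Lambda^C\delta^q\Big(1+\int_\Om|\kappa|^{-s}d\eta\Big).
\]
\end{prop}
\begin{proof}
We first cover the slabs by strips taken from a family which does not depend on $v$. Let $\mu$ and $\ell$ run over the $O(\Lambda)$ numbers $2^i\delta$, $i\ge0$, which are below a large constant. For $k\in\mathbb Z$ decompose the tame set
\[
\Om_{\mu,k}=\{\eta\in\Om:\ |\pa_2\phi-k\mu|<2\mu\}
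\]
into $O(1)$ cells. Discard the part of each cell where $\gamma_+-\gamma_-<\delta$. It has area $O(\delta)$. Up to a null set, the rest is a disjoint union of strips
\[
Q=\{\eta_1\in I,\ \gamma_-(\eta_1)<\eta_2<\gamma_+(\eta_1)\},\qquad \ell\le\gamma_+-\gamma_-<2\ell,
\]
with $O(1)$ strips for each triple $(\mu,\ell,k)$. For such a strip put $\Delta=\max(\mu\ell,\delta)$. If $|v_2-k\mu|\le\mu/2$, let $L_Q(v)$ be the supremum of the lengths of the intervals $J\subset I$ such that, for some $y$,
\[
|F_v-y|\le7\Delta\quad\text{on } Q\cap\{\eta_1\in J\}.
\]
For other $v$ let $L_Q(v)=0$. Set $\alpha_Q(v)=\ell L_Q(v)/\Delta$. We claim that
\begin{equation}
\label{cover}
M_\delta(v)\les\delta\Lambda+\delta\sum_Q\alpha_Q(v).
\end{equation}
Note that the sum has $O(\Lambda^2)$ nonzero terms.

To prove this, fix $v$ and $y$. Split the slab $\{|F_v-y|\le\delta\}$ into sets $E_\mu$, on which $\mu/2<|\pa_2F_v|\le\mu$ if $\mu>\delta$, and $|\pa_2F_v|\le\delta$ if $\mu=\delta$. Choose $k$ with $|v_2-k\mu|\le\mu/2$. Then $E_\mu\subset\Om_{\mu,k}$, and $|\pa_2F_v|\le3\mu$ on $\Om_{\mu,k}$. Let $Q$ be a strip in $\Om_{\mu,k}$. If a vertical segment of $Q$ meets $E_\mu$, then $|F_v-y|\le7\Delta$ on the whole segment. So the projection of $E_\mu\cap Q$ to the $\eta_1$ axis consists of $O(1)$ intervals of length at most $L_Q(v)$. By Lemma \ref{lemsub}(a), each vertical section of $E_\mu\cap Q$ has length $\les\min(\ell,\delta/\mu)=\ell\delta/\Delta$. This proves \eqref{cover}.

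\medskip

The main point is the following bound for a single strip:
\begin{equation}
\label{weak}
|\{v:\ \alpha_Q(v)>\alpha\}|\les\alpha^{-2}\int_Q\min\Big(1,\frac1{\alpha^2|\kappa|}\Big)d\eta,\qquad\alpha>0.
\end{equation}
Call the set on the left $V$, and put $L=\alpha\Delta/\ell$. Let $\gamma=\frac12(\gamma_++\gamma_-)$. We straighten the strip by the area preserving map $\eta=(\eta_1,\gamma(\eta_1)+\tau)$, $|\tau|<\ell/2$. Write $f$ and $\tilde\phi$ for $F_v$ and $\phi$ in the coordinates $(\eta_1,\tau)$, and denote their derivatives by subscripts. For each $v\in V$, Lemma \ref{lemsub}(b) gives a set of points $(\eta_1,\tau)$ of area at least $L\ell/2$ on which
\begin{equation}
\label{jets}
|f_1|\les\frac\Delta L,\quad |f_\tau|\les\frac\Delta\ell,\quad |f_{11}|\les\frac\Delta{L^2},\quad |f_{1\tau}|\les\frac\Delta{L\ell},\quad |f_{\tau\tau}|\les\frac\Delta{\ell^2}.
\end{equation}
Now fix $(\eta_1,\tau)$ and consider the set of all $v$ for which \eqref{jets} holds. We have
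\[
f_\tau=\tilde\phi_\tau-v_2,\qquad f_{11}=\tilde\phi_{11}-v_2\gamma'',\qquad f_1=\tilde\phi_1-v_1-v_2\gamma'.
\]
Put $B=1+L^2|\gamma''(\eta_1)|/\ell$. The first two identities confine $v_2$ to an interval of length $O(\Delta/(\ell B))$. For each $v_2$ the third confines $v_1$ to an interval of length $O(\Delta/L)$. So this set has area $O(\Delta^2/(L\ell B))$. If it is not empty, then the chain rule and \eqref{jets} give
\[
|\kappa|=\big|(f_{11}-\gamma''f_\tau)f_{\tau\tau}-f_{1\tau}^2\big|\les\frac{\Delta^2}{L^2\ell^2}B=\alpha^{-2}B.
\]
Thus $B^{-1}\les\min(1,\alpha^{-2}|\kappa|^{-1})$. By Fubini's theorem
\[
|V|\,L\ell\les\frac{\Delta^2}{L\ell}\int_Q\min\Big(1,\frac1{\alpha^2|\kappa|}\Big)d\eta,
\]
which is \eqref{weak}.

The right hand side of \eqref{weak} is at most $\alpha^{-q}\int_Q|\kappa|^{-s}$. Since $\alpha_Q\les\delta^{-1}$, we obtain
\[
\int_{\{\alpha_Q>1\}}\alpha_Q^q\,dv\les\Lambda\int_Q|\kappa|^{-s}d\eta.
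\]
For fixed $\mu$ the strips have bounded overlap. Summing over $Q$ and using \eqref{cover} with H\"older's inequality completes the proof.
\end{proof}

\subsection{The pointwise estimate}
\begin{prop}
\label{propmax}
There are a nonempty finite set $T\subset\R^2$ and a number $a_0>0$ such that for $0<\delta\le1$
\[
M_\delta(v)\les\delta^{\frac12}\big(1+\delta^{-1}\dist(v,T)\big)^{-a_0}.
\]
\end{prop}
\begin{proof}
By \eqref{chart}, $\Om$ is a union of three semialgebraic sets, on each of which the second derivative of $\phi$ in a fixed direction is bounded away from zero. It suffices to estimate the part $M'_\delta(v)$ of $M_\delta(v)$ coming from one such set $\Om'$. After rotating $\eta$ and $v$, we have $|\pa_2^2\phi|\ge c_0>0$ on $\Om'$.

For $0<\vartheta\le1$ let $V(\vartheta,\delta)$ be the set of $v$ such that, for some $y$, the projection of
\begin{equation}
\label{core}
\{\eta\in\Om':\ |F_v-y|\le\delta,\ |\pa_2F_v|\le\vartheta^{-1}\delta^{\frac12}\}
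\end{equation}
to the $\eta_1$ axis contains an interval of length $\vartheta$. These sets form a semialgebraic family, and they grow as $\vartheta$ decreases. By Lemma \ref{lemsub}(a) with $k=2$, each vertical section of a slab in $\Om'$ has length $O(\delta^{1/2})$. By the same lemma with $k=1$, the part of the slab outside \eqref{core} has area $O(\vartheta\delta^{1/2})$. Therefore
\begin{equation}
\label{outside}
M'_\delta(v)\les\delta^{\frac12}\ \text{ for all } v,\qquad M'_\delta(v)\les\vartheta\delta^{\frac12}\ \text{ for } v\notin V(\vartheta,\delta).
\end{equation}
We claim that for each fixed $\vartheta$ there is a finite set $T_\vartheta$ such that, for all small $\delta$,
\begin{equation}
\label{claim}
V(\vartheta,\delta)\subset\{v:\ \dist(v,T_\vartheta)\le C_\vartheta\delta\}.
\end{equation}

Assume this for the moment. Let $T$ consist of $0$ and of all limits of sequences $v_k\in V(\vartheta,\delta_k)$, where $\delta_k\to0$ and $\vartheta$ is any fixed number. This set is semialgebraic. By \eqref{claim} it is countable, so it is finite. Each point of $T_\vartheta\setminus T$ has a neighborhood which misses $V(\vartheta,\delta)$ for small $\delta$. Hence
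\[
\sup\{\delta^{-1}\dist(v,T):\ 0<\delta\le1,\ v\in V(\vartheta,\delta)\}
\]
is finite, the supremum of the empty set being $0$. It is a monotone semialgebraic function of $\vartheta$, so it is $O(\vartheta^{-k})$ for some $k\ge1$. Together with \eqref{outside}, this gives the Proposition with $a_0=1/k$.

\medskip

It remains to prove \eqref{claim}. Constants may now depend on $\vartheta$. Remove from $\overline{\Om'}$ open vertical strips of total width $\vartheta/2$ containing the set $Z$ of Lemma \ref{lembranch}. Let $p$ be a point of the remaining compact set. Near any point of $\Om'$ close to $p$, the function $\phi$ coincides with one of the analytic branches $f$ at $p$. Only the branches with $|\pa_2^2f(p)|\ge c_0$ can occur. For such a branch, $\eta\mapsto(\eta_1,w)=(\eta_1,\pa_2f)$ is an analytic change of variables near $p$. The function
\[
g(\eta_1,w)=f(\eta)-w\eta_2
\]
is analytic near a closed rectangle $I\times I'$ centered at the image of $p$, and
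\[
\pa_wg=-\eta_2,\qquad \pa_1^2g=\det\nabla^2f/\pa_2^2f.
\]
We take a neighborhood of $p$ which, for each of these branches, is mapped into the middle half of the rectangle. Finitely many such neighborhoods cover the compact set.

Let $v\in V(\vartheta,\delta)$ with $\delta$ small. At a point of \eqref{core} in one of these neighborhoods we have $|w-v_2|\les\delta^{1/2}$. So $v_2\in I'$, and Taylor's formula gives
\[
g(\eta_1,v_2)=g(\eta_1,w)-(v_2-w)\eta_2+O(\delta)=f(\eta)-v_2\eta_2+O(\delta).
\]
Thus for one of finitely many functions $g$,
\begin{equation}
\label{affine}
|g(\eta_1,v_2)-v_1\eta_1-y|\les\delta\quad\text{for all } \eta_1\in X,\qquad X\subset I,\quad |X|\ge c_\vartheta>0.
\end{equation}
Near almost every point, $f$ equals one of the functions $\lambda_j(\eta,1)$. Hence $|\pa_1^2g|^{-s}$ is integrable on $I\times I'$. In particular $\pa_1^2g$ vanishes identically on only finitely many lines $w=w_i$, $w_i\in I'$. It vanishes to first order on each of them, since $2s>1$. We can therefore write
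\[
g(\eta_1,w)=g_0(w)+g_1(w)\eta_1+h(\eta_1,w)\prod_i(w-w_i),
\]
where all functions are analytic and $h(\cdot,w)$ is not affine for any $w\in I'$.

The quantity $\sup_X|h(\cdot,w)-l|$ has a positive lower bound over all $w\in I'$, all affine functions $l$ and all $X\subset I$ with $|X|\ge c_\vartheta$. Indeed, suppose that it tends to zero along a sequence. The functions $l$ are then bounded, and along a subsequence we find $w$ and $l$ such that $h(\cdot,w)-l$ vanishes on a set of positive measure. By analyticity $h(\cdot,w)$ would be affine.

So \eqref{affine} implies $\prod_i|v_2-w_i|\les\delta$. For small $\delta$ this means that $|v_2-w_i|\les\delta$ for some $i$. Using \eqref{affine} once more, we get $|v_1-g_1(w_i)|\les\delta$. The points $(g_1(w_i),w_i)$ form the required set $T_\vartheta$.
\end{proof}

\subsection{Decay estimates}
We insert the two Propositions and \eqref{largev} into \eqref{kernel}. For $t\ge2$ and $\max(4,2/a_0)<p<\infty$ this gives
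\begin{equation}
\label{Kbounds}
\|K(t)\|_{L^q}\les t^{-1+\frac2q}(\log t)^C,\qquad \|K(t)\|_{L^p}\les_p t^{-\frac12}.
\end{equation}
By the Hausdorff--Young inequality, $K(t)$ is also bounded in $L^2\cap L^\infty$ for all $t$. So the first estimate holds with any exponent in $[2,q]$ in place of $q$. Since $q>3$, we can fix $r\in(1,\frac43)$ so close to $1$ that the dual exponent $r'$ is an admissible $p$, and that
\[
q_1:=\frac{6-3r}{4-3r}\le q.
\]
By Young's inequality $S_0(t)$ maps $L^r$ to $L^\infty$ with norm $O((1+t)^{-1/2})$. Interpolating between the bounds $L^1\to L^{q_1}$ and $L^2\to L^2$, with weight $2-2/r$ on the second, we find
\[
\|S_0(t)\|_{L^r\to L^{3r}}\les(1+t)^{-1+\frac2{3r}}\log^C(2+t).
\]
Fix $\beta$ with $\frac13<\beta<1-\frac2{3r}$. Then $\beta<\frac12$. By scaling,
\[
\|S_k(t)\|_{L^r\to L^\infty}\les2^{\frac{3k}r}(1+2^kt)^{-\frac12},\qquad \|S_k(t)\|_{L^r\to L^{3r}}\les2^{\frac{2k}r}(1+2^kt)^{-\beta}.
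\]
We have $S_k(t)=S_k(t)P_k$ for a smooth Littlewood--Paley projection $P_k$, and $\|P_kf\|_{L^r}\les\min(1,2^{-3k})\|f\|_{W^{3,r}}$. Summing over $k$, we arrive at the following estimate.

\begin{prop}
\label{propdecay}
If $f\in W^{3,r}$ and $\Pi_0(D)f=0$, then
\[
(1+|t|)^{\frac12}\|S(t)f\|_{L^\infty}+(1+|t|)^\beta\|S(t)f\|_{L^{3r}}\les\|f\|_{W^{3,r}}.
\]
\end{prop}

\section{The solution of the nonlinear system}
We now prove Theorem \ref{main} for $t\ge0$. The other time direction is the same. Since $\beta>\frac13$, we can choose $N$ so large that
\[
\sigma:=3\big(\beta(1-\theta)-\theta\big)-1>0,\qquad \theta=\frac6{N-1}.
\]
There is a unique local solution in $H^N$, and it continues as long as $\|u\|_{W^{1,\infty}}$ stays small, see \cite{Ma}.

\subsection{Energy estimates}
Write the system as $\pa_tu+\sum\tilde A^i(u)\pa_iu=\tilde G(u)$, where $\tilde A^i=(A^0)^{-1}A^i$ and $\tilde G=(A^0)^{-1}G$. By \eqref{cubic} and the Moser inequalities, for $|\alpha|\le N$,
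\[
\|[\pa^\alpha,\tilde A^i(u)]\pa_iu\|_{L^2}+\|\pa^\alpha\tilde G(u)\|_{L^2}\les\|u\|_{W^{1,\infty}}^2\|u\|_{H^N}.
\]
Also $|\pa_tA^0(u)|+|\pa_iA^i(u)|\les\|u\|_{W^{1,\infty}}^2$. Therefore the energy
\[
E_N=\sum_{|\alpha|\le N}\int\langle A^0(u)\pa^\alpha u,\pa^\alpha u\rangle dx,
\]
which is comparable to $\|u\|_{H^N}^2$, satisfies
\begin{equation}
\label{energy}
\frac d{dt}E_N\les\|u\|_{W^{1,\infty}}^2E_N.
\end{equation}

\subsection{Bootstrap argument}
Let $C_0\ge1$ be a large constant and assume that on an interval $[0,t_*]$
\begin{equation}
\label{boot}
(1+t)^{\frac12}\|u(t)\|_{W^{1,\infty}}+(1+t)^\beta\|u(t)\|_{L^{3r}}\le2C_0\ep.
\end{equation}
The left hand side is continuous in $t$ by the Sobolev embedding. From \eqref{energy} we get
\begin{equation}
\label{growth}
\|u(t)\|_{H^N}\les\ep(1+t)^{CC_0^2\ep^2}.
\end{equation}
The exponent is at most $1$ if $\ep$ is small. Since $H^N\subset W^{N-1,3r}$, interpolation gives
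\[
\|u\|_{W^{6,3r}}\les\|u\|_{L^{3r}}^{1-\theta}\|u\|_{H^N}^\theta\les C_0\ep(1+t)^{-\frac{1+\sigma}3}.
\]
As $3r>3$, we have in particular $\|u\|_{W^{5,\infty}}\le1$ for small $\ep$. Each derivative of $\mathcal N(u)$ of order at most $4$ is then bounded pointwise by $C(\sum_{|\alpha|\le5}|\pa^\alpha u|)^3$. Hence
\begin{equation}
\label{source}
\|\mathcal N(u(t))\|_{W^{4,r}}\les C_0^3\ep^3(1+t)^{-1-\sigma}.
\end{equation}
By \eqref{C} we can apply Proposition \ref{propdecay} to both terms of
\[
u(t)=S(t)u_0+\int_0^tS(t-t')\mathcal N(u(t'))dt'
\]
and to their first derivatives. For $a\in\{\beta,\frac12\}$ we have
\[
\int_0^t(1+t-t')^{-a}(1+t')^{-1-\sigma}dt'\les(1+t)^{-a}.
\]
So the left hand side of \eqref{boot} is at most $C\ep+CC_0^3\ep^3$. This is less than $C_0\ep$ if we first take $C_0$ large and then $\ep_0$ small. Thus the solution is global, and \eqref{boot}, \eqref{growth} hold for all $t\ge0$.

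Finally, $W^{4,r}\subset L^2$. By \eqref{source}, the function $S(-t)u(t)$ varies on $[2^k,2^{k+1}]$ by $O(2^{-k\sigma})$ in $L^2$. Interpolating with \eqref{growth}, we see that its variation there in $H^{N-1}$ is $O(2^{-k\sigma/(2N)})$ if $\ep_0$ is small. This gives the convergence in $H^{N-1}$ and completes the proof of Theorem \ref{main}.

\section{The curvature conditions}
In this section we prove Theorem \ref{examples}, with $s=\frac34$. For (i) and (ii) it is enough to show that \eqref{A} and \eqref{B} hold for almost every value of the parameters. Indeed, the exceptional set is globally subanalytic by \cite{CLR}, so if it is null, its closure is null as well.

We will use two elementary bounds. If $p$ is a quadratic polynomial on $\R$ with leading coefficient $\nu$, then on every unit interval
\begin{equation}
\label{quad1}
\int|p|^{-a}\le C_a|\nu|^{-a},\qquad 0<a<\tfrac12.
\end{equation}
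If $p$ is a quadratic polynomial on $\R^2$, then on every unit disc
\begin{equation}
\label{quad2}
\int|p|^{-\frac34}\le C|\det\nabla^2p|^{-\frac38}.
\end{equation}
To see \eqref{quad2}, write $p=\nu_1y_1^2+\nu_2y_2^2+\nu_0$ with $|\nu_1|\ge|\nu_2|$ after a rigid motion. The integral over $y_1\in\R$ is $O(|\nu_1|^{-1/2}|\nu_2y_2^2+\nu_0|^{-1/4})$. By \eqref{quad1} the full integral is $O(|\nu_1|^{-1/2}|\nu_2|^{-1/4})$, and this is $O(|\nu_1\nu_2|^{-3/8})$.

\subsection{Generic systems}
Fix $\om$ and an orthonormal basis $\eta^1,\eta^2$ of $\om^\perp$. The triple $(A_i)$ is determined by the three independent matrices $A(\om)$, $A(\eta^1)$, $A(\eta^2)$. Let $e_k$ be an orthonormal eigenbasis of $A(\om)$, with eigenvalues $\lambda_k$. If $\lambda_j$ is simple, second order perturbation theory gives
\begin{equation}
\label{pert}
H_j(\eta,\eta)=2\sum_{k\ne j}\frac{\langle e_j,A(\eta)e_k\rangle^2}{\lambda_j-\lambda_k}.
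\end{equation}
Let $X,Y\in\R^{m-1}$ have the entries $\langle e_j,A(\eta^1)e_k\rangle$ and $\langle e_j,A(\eta^2)e_k\rangle$, $k\ne j$. After relabeling, $H_j$ is the Gram matrix of $X$, $Y$ for a form
\[
\mathfrak q(X)=\sum_{k=1}^{m-1}c_kX_k^2,\qquad |c_k|\ge\|A(\om)\|^{-1}.
\]

We first prove \eqref{B}. Give $(A_i)$ the Gaussian density proportional to $\exp(-\sum\tr A_i^2)$. Conditionally on $A(\om)$, the entries of $X$ and $Y$ are independent Gaussians of fixed variance. As a polynomial in $(Y_1,Y_2)$, the function $\kappa_j=\mathfrak q(X)\mathfrak q(Y)-\mathfrak q(X,Y)^2$ has Hessian determinant
\[
4c_1c_2\,\mathfrak q(X)\sum_{k\ge3}c_kX_k^2.
\]
The last sum is not empty because $m\ge4$. We integrate in $(Y_1,Y_2)$ using \eqref{quad2}, and then in $X_1$ and in $X_3$ using \eqref{quad1}. The conditional expectation of $|\kappa_j(\om)|^{-3/4}$ is thus $O(\|A(\om)\|^{3/2})$. By Fubini's theorem, \eqref{B} holds almost surely.

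For \eqref{A}, note that for fixed $\om$ each of the following conditions on $(A_i)$ has codimension at least three:
\begin{enumerate}[(a)]
\item $A(\om)$ has an eigenvalue of multiplicity at least three;
\item $A(\om)$ has a double eigenvalue, and the traceless parts of the compressions of $A(\eta^1)$ and $A(\eta^2)$ to its eigenspace are linearly dependent;
\item $A(\om)$ has a simple eigenvalue with $H_j=0$.
\end{enumerate}
For (a) and (b), recall that triple and double eigenvalues have codimensions five and two. In (c), the case $X=0$ has codimension $m-1\ge3$. If $X\ne0$, then $\mathfrak q(X)=0$ and $\mathfrak q(X,Y)=0$ are two conditions. The equation $\mathfrak q(Y)=0$ is a third, since a nondegenerate form in at least three variables does not vanish on a hyperplane.

As $\om$ ranges over a surface, for almost every triple none of (a)--(c) occurs at any $\om$. Then $H_j$ is continuous and nonzero wherever $\lambda_j$ is simple. As $\om$ approaches a point where $\lambda_j=\lambda_k$, the linear form $\langle e_j,A(\cdot)e_k\rangle$ on $\om^\perp$ stays away from zero, because (b) fails. The other terms in \eqref{pert} stay bounded, so $|H_j|\to\infty$. This proves \eqref{A} and hence (i).

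\subsection{Generic elastic media}
We first put \eqref{elastic} in the form \eqref{eq}. For some $c_0>0$ we have $c(F,F)\ge c_0(|F|^2+\tr F^2)$. Adding the null Lagrangian $\frac12c_0((\tr F)^2-\tr F^2)$ to $W$ does not change the equation, and makes $W''(0)$ positive definite. The equations for $u=(\pa_tU,\nabla U)$ take the form
\[
\pa_tu+\sum A_i\pa_i\nabla\mathcal W(u)=0,\qquad \mathcal W=\tfrac12|\pa_tU|^2+W(\nabla U),
\]
with constant symmetric $A_i$. A linear change of $u$ preserves this form and gives $\mathcal W=\frac12|u|^2+O(|u|^4)$. Multiplying by $\mathcal W''(u)$, we obtain \eqref{eq} and \eqref{cubic}. The Fourier transforms of $\mathcal N(u)$ and of the data lie in the range of $A(\xi)$, so \eqref{C} holds and $\Pi_0(D)u_0=0$. The nonzero eigenvalues of $A(\xi)$ are $\pm\lambda_j(\xi)$, where from now on $\lambda_j>0$ and $\lambda_1^2,\lambda_2^2,\lambda_3^2$ are the eigenvalues of $\Gamma(\xi)$.

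\bigskip

Call $\om$ \emph{longitudinal} for $c$ if it is an eigenvector of $\Gamma(\om)$. For fixed $\om$ this defines a linear space of tensors of dimension $19$. On this space the discriminant of $\Gamma(\om)$ is a polynomial in $c$. The product $\kappa_1\kappa_2\kappa_3$ is a rational function of $c$, being symmetric in the eigenvalues. Neither vanishes identically. To see this, take $\om=(0,0,1)$ and
\[
c(F,F)=\sum_ia_iF_{ii}^2+\sum_{i<k}b_{ik}\big((F_{ik}+F_{ki})^2-2F_{ii}F_{kk}\big)
\]
with distinct positive constants and large $a_i$. Then $\Gamma(\xi)$ is diagonal, the three sheets are ellipsoids, and $\Gamma(\om)=\diag(b_{13},b_{23},a_3)$.

Therefore the pairs $(c,\om)$ for which $\om$ is longitudinal, and either $\Gamma(\om)$ has a multiple eigenvalue or some $\kappa_j(\om)$ vanishes, form a set of dimension at most $20$. Almost every $c$ belongs to no such pair. For these $c$ the functions $|\kappa_j|$ are bounded below near all longitudinal directions.

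\bigskip

For the other directions we perturb $c$. Let $\mathcal K_\om$ be the space of forms $c'$ which depend only on the compression of the symmetric part of $F$ to $\om^\perp$. For $\eta\perp\om$ the acoustic tensor of such a form satisfies
\[
\langle\Gamma'(\om+\eta)e,e\rangle=c'(e_\perp\otimes\eta,e_\perp\otimes\eta)=:Q_e(\eta),
\]
where $e_\perp$ is the projection of $e$ to $\om^\perp$. So adding $c'$ to $c$ changes neither $\Gamma(\om)$ nor the first derivatives of $\Gamma$ at $\om$. If $e$ is a unit eigenvector for a simple eigenvalue $\lambda_j^2$, it changes $H_j$ exactly into
\begin{equation}
\label{shift}
H_j+\lambda_j^{-1}Q_e.
\end{equation}
When $e_\perp\ne0$, the symmetric part of $e_\perp\otimes\eta$ determines $\eta$. Hence $c'\mapsto Q_e$ maps $\mathcal K_\om$ onto the three dimensional space of quadratic forms on $\om^\perp$.

On a compact set of pairs $(c,\om)$ with $\om$ not longitudinal, $|e_\perp|$ is bounded below for all unit eigenvectors $e$. By \eqref{quad2}, applied to the diagonal entries of $Q$, the integral of $|\det(H+Q)|^{-3/4}$ over a bounded set of $Q$ is bounded uniformly in $H$. Integrating first along $\mathcal K_\om$, we find that $|\kappa_j|^{-3/4}$ is integrable in $(c,\om)$ over the compact set. By exhaustion and Fubini's theorem, for almost every $c$ it is locally integrable on the set of directions which are not longitudinal. Together with the previous step this proves \eqref{B}.

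For \eqref{A}, let $\mathcal G$ be the closure, over the cone of positive definite $c$, of the set of all $(c,\om,e,H)$ such that $\Gamma(\om)$ has simple spectrum, $e$ is a unit eigenvector and $H$ is the corresponding form $H_j$. It is semialgebraic of dimension $23$. Let $\mathcal Z\subset\mathcal G$ be given by $H=0$, $e_\perp\ne0$. For a point of $\mathcal Z$ and a small form $Q$, let $c'$ be the element of $\mathcal K_\om$ of least norm with $Q_e=Q$. Passing to the limit in \eqref{shift}, we get
\[
(c+c',\om,e,\lambda^{-1}Q)\in\mathcal G,\qquad \lambda^2=\langle\Gamma(\om)e,e\rangle.
\]
This defines an injective semialgebraic map from a neighborhood of $\mathcal Z\times\{0\}$ in $\mathcal Z\times\R^3$ into $\mathcal G$. Thus $\dim\mathcal Z\le20$, and almost every $c$ is outside the projection of $\mathcal Z$. For almost every $c$ the spectrum is also simple on $\mathcal U$. A sequence of directions along which $H_j\to0$ would then have to accumulate at a longitudinal direction, which we have excluded. This proves (ii).

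\subsection{Media with symmetries}
In a transversely isotropic medium the eigenvalues on $\mathbb S^2$ depend only on the polar angle $\theta$. By Rellich's theorem they are given by analytic branches $\lambda(\theta)>0$. The eigenvalues of $H$ are
\[
k=\lambda+\lambda''\quad\text{and}\quad\frac h{\sin\theta},\qquad h=\lambda\sin\theta+\lambda'\cos\theta.
\]
Here $k$ is a positive multiple of the curvature of the meridian, and $h=0$ exactly when the normal is parallel to the axis. The assumption in (iii) says that $k$ has simple zeros and has no common zero with $h$. This gives \eqref{A}. Since $h'=k\cos\theta$, and $h\ne0$ where $\cos\theta=0$, the zeros of $h$ are simple too. As $|\kappa|\ge|kh|$, we obtain \eqref{B}.

\bigskip

In case (iv) the largest eigenvalue is simple, and its sheet is a small smooth perturbation of a sphere. On $\mathbb S^2$ the other two eigenvalues have the form
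\[
\lambda_\pm^2=b+\nu(d_0\pm|d|).
\]
Here $d_0\in\R$ and $d\in\R^2$ are the scalar and traceless parts of $\nu^{-1}(\Gamma-b)$ on the sum of their eigenspaces. In a local analytic orthonormal frame they are analytic in $(\om,\nu)$. At $\nu=0$ this matrix is the compression of $\diag(\om_i^2)$ to $\om^\perp$, and
\[
2|d|^2=\om_1^4(\om_2^2-\om_3^2)^2+\om_2^4(\om_3^2-\om_1^2)^2+\om_3^4(\om_1^2-\om_2^2)^2.
\]
So at $\nu=0$ the vector $d$ vanishes only on the coordinate axes, where $|d|$ is comparable to the square of the distance, and on the diagonals $|\om_1|=|\om_2|=|\om_3|$, where $d$ is a local diffeomorphism.

These properties persist uniformly for small $\nu$. Indeed, on the diagonals $\Gamma=(b+\nu/3)I+a\om\om^T$, so $d=0$ there for every $\nu$. On an axis, the compressions to $\om^\perp$ of $\Gamma-b$ and of its first derivatives along the sphere vanish, so $d$ vanishes to second order for every $\nu$.

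Outside fixed small neighborhoods of the diagonals, $|d|$ therefore has bounded second derivatives wherever $d\ne0$, and $H=\sqrt b\,I+O(\nu)$. Near a diagonal we use polar coordinates $d=\rho(\cos\theta,\sin\theta)$. Then
\[
H=H^0\pm\nu\rho^{-1}\zeta\otimes\zeta,\qquad H^0=\sqrt b\,I+O(\nu),
\]
where $H^0$ and the vector $\zeta$ are smooth in $(\rho,\theta,\nu)$ up to $\rho=0$. On the line $\zeta^\perp$ the form $H$ agrees with $H^0$, which gives \eqref{A}. The function $\rho\kappa$ is smooth and $\pa_\rho(\rho\kappa)=b+O(\nu)$, which gives \eqref{B}. This completes the proof of Theorem \ref{examples}.

\begin{thebibliography}{99}
\bibitem{An} J. Anderson, Global stability for a nonlinear system of anisotropic wave equations, arXiv:2104.11001.

\bibitem{BGZZ} S. Basu, S. Guo, R. Zhang and P. Zorin-Kranich, A stationary set method for estimating oscillatory integrals, arXiv:2103.08844.

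\bibitem{CLR} G. Comte, J.-M. Lion and J.-P. Rolin, Nature log-analytique du volume des sous-analytiques, \emph{Illinois J. Math.} 44 (2000).

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{vdDM} L. van den Dries and C. Miller, Geometric categories and o-minimal structures, \emph{Duke Math. J.} 84 (1996).

\bibitem{K} S. Klainerman, Uniform decay estimates and the Lorentz invariance of the classical wave equation, \emph{Comm. Pure Appl. Math.} 38 (1985).

\bibitem{KP} S. Klainerman and G. Ponce, Global, small amplitude solutions to nonlinear evolution equations, \emph{Comm. Pure Appl. Math.} 36 (1983).

\bibitem{KW} S. Klainerman and X. Wang, Decay estimates of wave equations in un-isotropic media, arXiv:2508.12049.

\bibitem{KuP} K. Kurdyka and L. Paunescu, Hyperbolic polynomials and multiparameter real-analytic perturbation theory, \emph{Duke Math. J.} 141 (2008).

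\bibitem{L1} O. Liess, Global existence for the nonlinear equations of crystal optics, \emph{Journ\'ees \'Equations aux d\'eriv\'ees partielles} (1989), no. 5.

\bibitem{L2} O. Liess, Decay estimates for the solutions of the system of crystal optics, \emph{Asymptotic Anal.} 4 (1991).

\bibitem{L3} O. Liess, Decay estimates for the solutions of the system of crystal acoustics for cubic crystals, \emph{RIMS K\^oky\^uroku} 1412.

\bibitem{LZ} S. Lucente and G. Ziliotti, Global existence for a quasilinear Maxwell system, \emph{Rend. Istit. Mat. Univ. Trieste} 31 (2000).

\bibitem{Ma} A. Majda, \emph{Compressible fluid flow and systems of conservation laws in several space variables}, Springer, 1984.

\bibitem{MS} R. Mandel and R. Schippa, Time-harmonic solutions for Maxwell's equations in anisotropic media and Bochner--Riesz estimates with negative index for non-elliptic surfaces, arXiv:2103.17176.

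\bibitem{Ra} B. Randol, On the asymptotic behavior of the Fourier transform of the indicator function of a convex set, \emph{Trans. Amer. Math. Soc.} 139 (1969).

\bibitem{SS} R. Schippa and R. Schnaubelt, Strichartz estimates for Maxwell equations in media: the fully anisotropic case, arXiv:2211.16130.

\bibitem{Sh} J. Shatah, Global existence of small solutions to nonlinear evolution equations, \emph{J. Differential Equations} 46 (1982).

\bibitem{St} M. Stoth, Decay estimates for solutions of linear elasticity for anisotropic media, \emph{Math. Methods Appl. Sci.} 19 (1996).

\bibitem{Su} M. Sugimoto, Estimates for hyperbolic equations with non-convex characteristics, \emph{Math. Z.} 222 (1996).

\bibitem{Sv} I. Svensson, Estimates for the Fourier transform of the characteristic function of a convex set, \emph{Ark. Mat.} 9 (1971).
\end{thebibliography}

\end{document}
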